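\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newcounter{para}[subsection]
\renewcommand{\thepara}{\thesubsection.\arabic{para}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{para}{\bf\thepara.}\ }
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1.}}{\hfill$\square$\par\medskip}
\newenvironment{definition}{\par\medskip\noindent{\sc Definition.}}{\par\medskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
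\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fspin}{\mathfrak{spin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{center}
{\large\bf Extending homogeneous vector bundles\\ to wonderful and toroidal varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Let $G/K$ be a complex adjoint symmetric space and let $X$ be its wonderful
compactification. Kostant asked whether every homogeneous vector bundle on $G/K$
has a canonical extension to an equivariant vector bundle on $X$. Kato solved this
problem for group compactifications, and Brion constructed extensions for the
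spaces of minimal rank. We solve it for all symmetric spaces and compute the
sections of the canonical extension. We then prove that, for any spherical
subgroup $H$, every homogeneous vector bundle on $G/H$ extends equivariantly to
every smooth toroidal embedding.

\section{Introduction}

Let $G$ be a connected reductive group over $\CC$ and let $H$ be a closed
subgroup. A finite dimensional $H$-module $M$ defines the homogeneous vector
bundle $\cL(M)=G\times^HM$ on $G/H$. Let $j:G/H\to X$ be an equivariant open
immersion into a smooth $G$-variety. By an {\it extension} of $\cL(M)$ we mean a
$G$-stable locally free subsheaf of $j_*\cL(M)$ which equals $\cL(M)$ over $G/H$.

With a view to the asymptotics of representations of real groups, Kostant asked
for a canonical extension when $X$ is the wonderful compactification \cite{DP} of
a symmetric space. Kato records the problem as a conjecture in
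\cite[Section~5.2]{Kato} and solves it when the symmetric space is a group.

Our first result treats all symmetric spaces. Its normalization, by limits and
minimality, is modelled on Kato's. Let $G$ be semisimple, let $\theta$ be an
involution of $G$, and set $K=N_G(G^\theta)$. A one-parameter subgroup or a torus
is {\it split} if $\theta$ acts on it by inversion. Let $A$ be a maximal split
torus. The boundary divisors $D_1,\dots,D_r$ of the wonderful compactification $X$
of $G/K$ correspond to the doubles $\gamma_1,\dots,\gamma_r$ of the simple
restricted roots. For a dominant weight $\lambda$, let $V(\lambda)$ be the simple
$G$-module of highest weight $\lambda$, and write
$\lambda|_A=\sum_i c_i(\lambda)\gamma_i$ with $c_i(\lambda)\in\QQ$.

\begin{theo}\label{th:kostant}
For every $K$-module $M$ there is a unique extension $\cE_M$ of $\cL(M)$ to $X$
with the following two properties.
\begin{enumerate}
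\item\label{it:limit} For every split one-parameter subgroup $\tau$ and every
vector $m$ of the fiber $M$ at the base point, $\tau(t)m$ has a limit in the total
space of $\cE_M$ as $t\to0$.
\item\label{it:min} $\cE_M$ is contained in every extension which has
Property~\ref{it:limit}.
\end{enumerate}
Moreover, for all integers $n_1,\dots,n_r$,
\begin{equation}\label{eq:sections}
H^0\Big(X,\cE_M\big(\textstyle\sum_in_iD_i\big)\Big)=
\displaystyle\bigoplus_{\lambda\,:\ c_i(\lambda)<n_i+1\ \forall i}
V(\lambda)\otimes\Hom_K(V(\lambda),M).
\end{equation}
\end{theo}

For the trivial module, (\ref{eq:sections}) is a formula of De Concini and
Procesi. Twisting $\cE_M$ by a boundary divisor gives an extension which is
globally generated and has no higher cohomology (Corollary~\ref{cor:acyclic}).

In \cite{Brion}, Brion asks whether extensions exist for other homogeneous spaces
and other embeddings. Our second result answers this for all smooth toroidal
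spherical varieties, and so for all wonderful varieties.

\begin{theo}\label{th:spherical}
Let $H$ be any spherical subgroup of $G$ and let $X$ be any smooth toroidal
embedding of $G/H$. Then $\cL(M)$ has an extension to $X$ for every $H$-module $M$.
\end{theo}

Here $H$ may be disconnected or non-reductive. The word ``toroidal'' cannot be
removed. As observed in \cite{Brion}, only the bundles coming from
$\mathrm{GL}_n$-modules extend from $\mathrm{GL}_n/\mathrm{O}_n$ to the vector
space of all quadratic forms.

\medskip
The closest earlier work is \cite{Brion}. There, extensions are obtained as direct
images of line bundles from a flat family attached to a multiplicity-free orbit
closure of a Borel subgroup. This covers the spaces of minimal rank and some
others, such as $\mathrm{GL}_{m+n}/\mathrm{GL}_m\times\mathrm{GL}_n$ and
$\SO_{2n}/\mathrm{GL}_n$. It does not apply when multiplicities occur, as they do
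for complete quadrics. Brion's bundles have the further property of being
generated by one simple $G$-module. We do not decide whether this can be achieved
for every symmetric space.

The difficulty lies in local freeness. Reflexive equivariant extensions always
exist, and they are locally free outside codimension three. Where three boundary
divisors meet, the corresponding filtrations of the fiber must have a common
splitting, as in Klyachko's description of toric bundles \cite{Klyachko}. We
therefore look for one frame, on a finite cover of the open Borel orbit, which
suits all invariant valuations at once. For symmetric spaces the Iwasawa
decomposition provides it. The verification is the classical computation of radial
components (see \cite{CM}), and the descent from the cover is the rounding of
exponents familiar from Deligne's extension of connections \cite{Deligne}.

\medskip
In Section~\ref{sec:def} we introduce these frames, through the lattices they
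span, and show that they yield extensions. Section~\ref{sec:sym} proves
Theorem~\ref{th:kostant}. In Section~\ref{sec:red} we reduce
Theorem~\ref{th:spherical} to subgroups contained in no proper parabolic subgroup.
Section~\ref{sec:class} treats these by means of the classification of reductive
spherical pairs. Six of its entries are handled with Brion's theorem.

\section{Lattices and first properties}\label{sec:def}

\subsection{Lattices on the open Borel orbit}

\para\label{par:facts}
Modules are finite dimensional unless they are spaces of sections. Lie algebras
are denoted by gothic letters. We write $H^\circ$ for the neutral component of $H$
and $H^u$ for its unipotent radical. A local section of $\cL(M)$ is an $M$-valued
function $s$ on an open subset of $G$ with $s(gh)=h^{-1}s(g)$ for $h\in H$. The
group $G$ acts on sections by left translation.

Fix a Borel subgroup $B$. Assume that $H$ is spherical, so that $B$ has an open
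orbit $O$ in $G/H$. This orbit is affine, and the irreducible components of its
complement are the {\it colors}. A normal embedding $X$ of $G/H$ is {\it toroidal}
if the closure of no color contains a $G$-orbit. We then denote by $X_0$ the
complement of these closures. We call $X$ {\it wonderful} if, in addition, it is
smooth and complete and has a single closed orbit. Valuations are $\QQ$-valued and
trivial on $\CC$. We use the following standard facts (see \cite{BP} and
\cite{Timashev}).

\begin{itemize}
\item[(F1)] A non-trivial $G$-invariant valuation of $\CC(G/H)$ is a positive
multiple of the order along a $G$-stable divisor in some embedding.
\item[(F2)] If $X$ is toroidal, then $X=GX_0$ and $X_0\cong\CC^a\times S$, where
$S$ is a toric variety. Under this isomorphism $O=X_0\cap G/H$ is the product of
$\CC^a$ with the open torus. If $X$ is wonderful, $S$ is an affine space.
\item[(F3)] The group $N_G(H)/H$ is commutative.
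\end{itemize}

\para\label{par:R}
Fix an algebraic closure of $\CC(G/H)$. Let $\Omega$ be the union, in this field,
of the coordinate rings of the connected finite \'etale covers of $O$, and let $\Pi$
be the Galois group of $\Omega$ over $\CC[O]$. Call a valuation of the fraction
field of $\Omega$ {\it invariant} if its restriction to $\CC(G/H)$ is
$G$-invariant. Set
$$
R=\{f\in\Omega\ :\ w(f)\geq0\ \text{for every invariant valuation }w\},
\qquad
\cS(M)=\Omega\otimes_{\CC[O]}H^0(O,\cL(M)).
$$
Vector fields lift uniquely to \'etale covers. Hence $\fg$ acts on $\Omega$ and on
$\cS(M)$, and these actions commute with those of $\Pi$.

The ring $R$ is stable under $\Pi$ and under $\fg$. For $\fg$, use (F1) and the
following fact in characteristic zero: a derivation which preserves a discrete
valuation ring and its maximal ideal also preserves every valuation ring above it
in a finite extension.

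\begin{definition}
A {\it lattice} for $M$ is an $R$-submodule of $\cS(M)$ which is generated by an
$\Omega$-basis of $\cS(M)$ and is stable under $\Pi$ and $\fg$.
\end{definition}

Stability can be checked on the basis. Direct sums and tensor products of lattices
are lattices. Translating by $G$, we see that the existence of a lattice does not
depend on $B$.

\para\label{par:cover}
Let $H_1$ have finite index in $H$. The open $B$-orbit of $G/H_1$ is the preimage
of $O$, so it is a connected finite \'etale cover of $O$. A valuation of
$\CC(G/H_1)$ is $G$-invariant as soon as its restriction to $\CC(G/H)$ is, since
$G$ is connected and there are finitely many extensions. Thus $\Omega$, $R$ and
$\cS(M)$ are the same for $H_1$ and for $H$. A lattice for the $H$-module $M$ is
just a lattice for the $H_1$-module $M$ which is stable under the Galois group $\Pi$
attached to $H$.

\subsection{Inverse images}

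Let $H_1$ be a closed subgroup of a connected reductive group $G_1$, and let $M_1$
be an $H_1$-module. We consider three situations.
\begin{itemize}
\item[(a)] $\varphi:G\to G_1$ is a surjective homomorphism with
$\varphi(H)\subset H_1$, and $M=M_1$.
\item[(b)] $H$ lies in a parabolic subgroup $Q=Q^uG_1$ with Levi subgroup $G_1$,
the group $H_1$ is the projection of $H$ to $G_1$, and $M=M_1$.
\item[(c)] $(G_1,H_1)=(G,H)$, and we are given $n\in N_G(H)$ and a linear bijection
$\phi:M_1\to M$ with $\phi(hm)=nhn^{-1}\phi(m)$ for $h\in H$ and $m\in M_1$. We call
$(n,\phi)$ a {\it twisted isomorphism}.
\end{itemize}

\begin{lemma}\label{lem:pull}
In each situation $H_1$ is spherical in $G_1$, and a lattice for $M_1$ induces a
lattice for $M$.
\end{lemma}

\begin{proof}
We first define the inverse image $\rho^*s$ of a section $s$ of $\cL(M_1)$. In (a)
it is $s\circ\varphi$. In (c) it is $g\mapsto\phi(s(gn))$. In (b), let $U$ be the
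unipotent radical of the parabolic subgroup opposite to $Q$ and containing $G_1$.
Take $B=UB_1$, with $B_1$ a Borel subgroup of $G_1$. On the open set
$UQ\cong U\times Q$, put $(\rho^*s)(uq)=s(\bar q)$, where $\bar q$ is the projection
of $q$ to $G_1$.

In all cases the underlying map to $G_1/H_1$ is surjective and $B$-equivariant. So
$H_1$ is spherical, and we get a surjective morphism $\rho:O\to O_1$ of open Borel
orbits. It has two properties.
\begin{enumerate}
\item A $G$-invariant valuation of $\CC(O)$ restricts to a $G_1$-invariant
valuation of $\CC(O_1)$.
\item For $\xi\in\fg$ there are $\eta_k\in\fg_1$ and $f_k\in R$ such that
$\xi\rho^*s=\sum_kf_k\,\rho^*(\eta_ks)$ for all $s$.
\end{enumerate}
Both are clear in (a) and (c). In (b) the first holds because $uq\mapsto\bar q$
commutes with left multiplication by $G_1$. For the second, let $\xi_1(u)$ be the
component of $\mathrm{Ad}(u^{-1})\xi$ in $\fg_1$ for the decomposition
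$\fg=\mathfrak u\oplus\fg_1\oplus\mathfrak q^u$. Then
$$(\xi\rho^*s)(uq)=(\xi_1(u)s)(\bar q).$$
The coordinates of $\xi_1(u)$ are regular on $O$ and belong to $\CC(G/Q)$. An
invariant valuation is trivial on this field, because its center in $G/Q$ is
$G$-stable. So these coordinates lie in $R$.

Now lift $\rho$ to a homomorphism $\Omega_1\to\Omega$. Two lifts differ by an
element of $\Pi_1$. By the first property, $R_1$ is sent into $R$. The $R$-span of
the image of a lattice is generated by a basis. It is independent of the lift,
hence stable under $\Pi$. It is stable under $\fg$ by the second property, which
persists on \'etale covers.
\end{proof}

\subsection{Lattices and toroidal embeddings}

\begin{lemma}\label{lem:wonderful}
Let $X$ be a wonderful embedding of $G/H$. Then $\CC[X_0]\subset R$. If $\cE$ is
an extension of $\cL(M)$ to $X$, the $R$-span of $H^0(X_0,\cE)$ is a lattice for $M$.
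\end{lemma}

\begin{proof}
The center of an invariant valuation in the complete variety $X$ is $G$-stable, so
it meets $X_0$. This gives the inclusion. Since $X_0$ is an affine space,
$H^0(X_0,\cE)$ is a free $\CC[X_0]$-module by the Quillen--Suslin theorem. It is
stable under $\fg$ and fixed pointwise by $\Pi$.
\end{proof}

Conversely, a single lattice gives extensions to all smooth toroidal embeddings.

\begin{prop}\label{prop:extend}
Let $s_1,\dots,s_d$ be a basis of a lattice for $M$, and let $X$ be a smooth
toroidal embedding of $G/H$. There is an extension $\cE$ of $\cL(M)$ to $X$ whose
local sections on $X_0$ are the sections of $j_*\cL(M)$ with coordinates in
$s_1,\dots,s_d$ integral over $\cO_X$.
\end{prop}

\begin{proof}
Choose a connected finite Galois cover $O'\to O$, with group $\Gamma$, over which
the $s_k$ are defined and form a frame. Let $p:X'\to X_0$ be the normalization of
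$X_0$ in $\CC(O')$. By (F2), $O'$ is the product of $\CC^a$ with a torus, and $X'$
is the product of $\CC^a$ with a normal toric variety. So $X'$ is Cohen--Macaulay.
Since $X_0$ is smooth, the finite morphism $p$ is flat.

The divisors of $X'\setminus O'$ lie over $G$-stable divisors of $X$. Hence the
elements of $R\cap\CC[O']$ are regular on $X'$. So are the vector fields of $\fg$,
by the fact used in \ref{par:R}. It follows that $\cE'=\bigoplus_k\cO_{X'}s_k$ is
stable under $\Gamma$ and $\fg$. The sheaf $\cE_0=(p_*\cE')^\Gamma$ is a direct
summand of $p_*\cE'$, so it is locally free. It is $\fg$-stable and equals $\cL(M)$
over $O$.

Let $\cE\subset j_*\cL(M)$ be the sheaf of sections whose restriction to $X_0$ lies
in $\cE_0$. It is quasi-coherent and $\fg$-stable. It equals $\cE_0$ over $X_0$ and
$\cL(M)$ over $G/H$. Since $X=GX_0$, it remains to show that $\cE$ is $G$-stable.

By Sumihiro's theorem, $X$ is covered by $G$-stable open subsets $W$ carrying a
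$G$-linearized ample line bundle $\cN$. For each $l$, the space
$H^0(W,\cE\otimes\cN^l)$ is a $\fg$-stable subspace of the rational $G$-module
$H^0(G/H,\cL(M)\otimes\cN^l)$. It is therefore $G$-stable. By ampleness, $\cE|_W$ is
the sum over $l$ of the images of $H^0(W,\cE\otimes\cN^l)\otimes\cN^{-l}$. So it is
$G$-stable too.
\end{proof}

\section{Symmetric spaces}\label{sec:sym}

\subsection{The canonical lattice}

\para\label{par:iwasawa}
In this section $G$ is semisimple, $\theta$ is an automorphism with $\theta^2=1$,
and $\fk=\fg^\theta$. We keep the notation $K$, $X$, $A$, $\gamma_i$ of the
introduction, and denote the base point of $X$ by $x_0$. Let $L$ be the centralizer
of $A$. Let $P=P^uL$ be the parabolic subgroup given by the positive restricted
roots, and choose $B$ with $P^uA\subset B\subset P$. Then
$$\fg=\fp^u\oplus\fa\oplus(\fl\cap\fk)\oplus\theta(\fp^u).$$

We recall the local structure of $X$ from \cite{DP}. The group $F=A\cap K$ is
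finite, and $\gamma_1,\dots,\gamma_r$ form a basis of the character group of $A/F$.
There is an isomorphism $X_0\cong P^u\times\CC^r$ which sends $uax_0$ to
$(u,\gamma_1(a),\dots,\gamma_r(a))$. The divisor $D_i$ is defined on $X_0$ by the
$i$th coordinate of $\CC^r$.

Let $H$ be any closed subgroup with Lie algebra $\fk$. It has finite index in $K$.
The map $(u,a)\mapsto uaH$ makes $P^u\times A$ a finite Galois cover of $O$, with
group $A\cap H$. Over this cover we trivialize $\cL(M)$ by identifying a section $s$
with the function $(u,a)\mapsto s(ua)$. Thus $\cS(M)=\Omega\otimes M$.

\begin{prop}\label{prop:canonical}
For every $H$-module $M$, the submodule $R\otimes M$ of $\cS(M)$ is a lattice. If
$H$ is connected, these lattices correspond to each other under all twisted
isomorphisms.
\end{prop}

\begin{proof}
The Galois group $A\cap H$ acts on the constant functions through its action on
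$M$. So $R\otimes M$ is stable under $\Pi$.

By Lemma~\ref{lem:wonderful} and \ref{par:cover}, $R$ contains $\CC[P^u]$ and the
functions $\gamma_i(a)$. If $\alpha$ is a weight of $A$ in $\fp^u$, then
$\alpha(a)^2$ is a monomial in the $\gamma_i(a)$. Hence $\alpha(a)\in R$.

For $\eta\in\fg$ and a local section $s$, put
$$(\partial_\eta s)(u,a)=\frac{d}{dt}\Big|_{t=0}s\big(u\exp(t\eta)a\big).$$
An element $\xi\in\fg$ acts at $(u,a)$ as $-\partial_{\mathrm{Ad}(u^{-1})\xi}$. This
is a combination of the $\partial_\eta$ with coefficients in $\CC[P^u]$. It is
therefore enough to check that $\partial_\eta m\in R\otimes M$ for each constant
function $m\in M$.

If $\eta\in\fp^u\oplus\fa$, then $\partial_\eta m=0$. If $\eta\in\fl\cap\fk$, then
$\partial_\eta m=-\eta m$. Finally, let $\eta=\theta(e)$, where $e\in\fp^u$ has
$A$-weight $\alpha$. Then $e+\theta(e)\in\fk$ and
$$\theta(e)=\alpha(a)\,\mathrm{Ad}(a)\big(e+\theta(e)\big)-\alpha(a)^2e.$$
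Consequently
$$\partial_{\theta(e)}m=-\alpha(a)\,\big(e+\theta(e)\big)m\ \in\ R\otimes M.$$
This proves the first assertion.

Let $H$ be connected and let $(n,\phi)$ be a twisted isomorphism, so that $n\in K$.
The point $nH$ lies over $x_0$, hence $nH=a_0H$ for some $a_0\in F$. Replacing
$(n,\phi)$ by $(nh,\phi\circ h)$ with $h\in H$ does not change the induced map on
sections. We may thus assume $n=a_0$. Then a function $s(u,a)$ is sent to
$\phi(s(u,aa_0))$, and constant functions go to constant functions.
\end{proof}

\subsection{Kostant's problem}

We now take $H=K$. Let $m_1,\dots,m_d$ be a basis of $M$ made of eigenvectors of
$F$. For each $k$ there is a unique character $\delta_k$ of $A$ such that $F$ acts on
$m_k$ by $\delta_k$ and
$$\delta_k=\sum_id_{ik}\gamma_i,\qquad 0\leq d_{ik}<1.$$
Let $C$ be the set of characters of $A$ which are non-negative rational
combinations of the $\gamma_i$. The integral closure of $\CC[X_0]$ in
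$\CC[P^u\times A]$ is $\CC[P^u]\otimes\CC[C]$.

\medskip
\begin{proof}[Proof of Theorem~\ref{th:kostant}]
Apply Propositions~\ref{prop:canonical} and~\ref{prop:extend} to the dual module
$M^*$. We obtain an extension $\cF$ of $\cL(M^*)$ with
$$
H^0(X_0,\cF)=\big(\CC[P^u]\otimes\CC[C]\otimes M^*\big)^F
=\bigoplus_k\CC[X_0]\,\delta_k(a)\,m_k^*,
$$
where $(m_k^*)$ is the dual basis. Define $\cE_M=\cF^\vee$. Over $X_0$ it has the
frame $e_k=\delta_k(a)^{-1}m_k$. In terms of the action of $G$ on the total space,
this reads
\begin{equation}\label{eq:frame}
ua\cdot m_k=\delta_k(a)\,e_k(uax_0).
\end{equation}

Let us check Property~\ref{it:limit}. A split one-parameter subgroup is conjugate
under $K^\circ$ to a dominant one-parameter subgroup $\tau$ of $A$ (see
\cite{Richardson}). Since $K$ preserves the fiber $M$, it suffices to consider such
a $\tau$. Then $\tau(t)x_0$ has a limit in $X_0$, and
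$\langle\delta_k,\tau\rangle\geq0$. By (\ref{eq:frame}), each $\tau(t)m_k$ has a limit.

Next, let $\cE$ be any extension with Property~\ref{it:limit}, and let $s$ be a
section of $\cE^\vee$ over $X_0$. Write
$$s(ua)=\sum_\chi\chi(a)\,s_\chi(u),$$
where $\chi$ runs over characters of $A$ and $s_\chi\in\CC[P^u]\otimes M^*$. Let
$\tau$ be a dominant one-parameter subgroup of $A$. For all $u$, $a$ and $m\in M$,
the vector $ua\tau(t)\cdot m$ has a limit over a point of $X_0$. So its pairing with
$s$, namely
$$\sum_\chi t^{\langle\chi,\tau\rangle}\,\chi(a)\,\langle s_\chi(u),m\rangle,$$
has a limit as $t\to0$. By linear independence of characters, $s_\chi=0$ whenever
$\langle\chi,\tau\rangle<0$. As $\tau$ is arbitrary, only characters in $C$ occur.
Thus $\cE^\vee\subset\cF$ over the affine variety $X_0$, and hence over $X=GX_0$.
Dually, $\cE_M\subset\cE$. This is Property~\ref{it:min}, and uniqueness follows.

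It remains to prove (\ref{eq:sections}). Its left side is a $G$-submodule of
$$H^0(G/K,\cL(M))=\bigoplus_\lambda V(\lambda)\otimes\Hom_K(V(\lambda),M),$$
so it is determined by the $B$-eigenvectors it contains. Let $s$ be a
$B$-eigenvector of weight $\lambda$, and write $s(1)=\sum_kb_km_k$. Then
$s(ua)=\lambda(a)^{-1}s(1)$, that is,
$$s=\sum_kb_k\,\delta_k(a)\lambda(a)^{-1}\,e_k.$$
If $b_k\neq0$, the coefficient of $e_k$ has order $d_{ik}-c_i(\lambda)$ along $D_i$.
This is an integer and $0\leq d_{ik}<1$, so it equals
$-\lfloor c_i(\lambda)\rfloor$. Hence $s$ is a section of $\cE_M(\sum_in_iD_i)$
exactly when $c_i(\lambda)<n_i+1$ for all $i$.
\end{proof}

\begin{coro}\label{cor:acyclic}
Every homogeneous vector bundle on $G/K$ has an extension to $X$ which is generated
by its global sections and has no higher cohomology.
\end{coro}

\begin{proof}
By its construction in \cite{DP}, $X$ has an ample line bundle which is trivial on
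$G/K$. So some divisor $D=\sum_in_iD_i$ is ample. By Serre's theorems, $\cE_M(lD)$
has the required properties for large $l$.
\end{proof}

\section{Reduction to subgroups contained in no parabolic subgroup}\label{sec:red}

We return to an arbitrary spherical subgroup $H$ of $G$. The first step is to pass
to simple modules.

\begin{prop}\label{prop:simple}
Let $X$ be a smooth toroidal embedding of $G/H$, and let $0\to M'\to M\to M''\to0$ be
an exact sequence of $H$-modules. If $\cL(M')$ and $\cL(M'')$ have extensions to $X$,
so does $\cL(M)$.
\end{prop}

\begin{proof}
Let $\cE'$ and $\cE''$ be the two extensions. By (F2), the boundary $D$ of $X$ is a
Cartier divisor. So $j$ is affine and $j_*$ is exact. The preimage of $\cE''$ in
$j_*\cL(M)$ is the union of its $G$-stable coherent subsheaves. One of them, say
$\cF$, maps onto $\cE''$. The coherent sheaf $\cF\cap j_*\cL(M')$ is contained in
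$\cE'(lD)$ for large $l$. Then $\cE=\cF+\cE'(lD)$ fits into an exact sequence
$$0\to\cE'(lD)\to\cE\to\cE''\to0.$$
It is therefore an extension of $\cL(M)$.
\end{proof}

In view of Proposition~\ref{prop:extend}, we want to show that every simple module
has a lattice. We argue by induction on $\dim G$.

\begin{prop}\label{prop:reduce}
Assume that simple modules have lattices for all spherical pairs $(G_1,H_1)$ with
$\dim G_1<\dim G$. If $H$ lies in a proper parabolic subgroup, or if $G$ is not
semisimple, then every simple $H$-module $M$ has a lattice.
\end{prop}

\begin{proof}
Let $H$ lie in a proper parabolic subgroup $Q$. The normal unipotent subgroup
$H\cap Q^u$ of $H$ acts trivially on $M$. So $M$ is a simple module for the
projection of $H$ to a Levi subgroup, and Lemma~\ref{lem:pull}(b) applies.

Now suppose that $G$ is not semisimple. Replacing $G$ by a finite cover and $H$ by
its preimage changes neither $G/H$, nor $\cL(M)$, nor the action of $\fg$. So we may
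assume $G=Z\times G_1$, where $Z$ is a non-trivial torus. The group $H\cap Z$ acts
on $M$ by a character, which extends to $Z$. Hence $M$ extends to $HZ=Z\times H_1$,
where $H_1$ is the projection of $H$ to $G_1$. By assumption $M$ has a lattice on
$G_1/H_1=G/HZ$. It is also a lattice for $(G,HZ)$, since $\mathfrak z$ acts on
sections by scalars. We conclude by Lemma~\ref{lem:pull}(a).
\end{proof}

\begin{lemma}\label{lem:normalizer}
Let $G$ be semisimple and let $H$ be contained in no proper parabolic subgroup.
Then $H$ is reductive and $\fh$ is its own normalizer in $\fg$.
\end{lemma}

\begin{proof}
The first assertion is the Borel--Tits theorem \cite[30.3]{Humphreys}. The
centralizer of $H$ is then reductive. It contains no non-trivial torus, since $H$
lies in no proper Levi subgroup. Hence $\fg^H=0$. Let $\fn$ be the normalizer of
$\fh$. By (F3) applied to $H^\circ$, the group $H$ acts trivially on $\fn/\fh$.
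Complete reducibility gives $\fn=\fh+\fn^H=\fh$.
\end{proof}

To deal with disconnected subgroups we need lattices which are respected by the
normalizer.

\begin{definition}
Let $H$ be connected and reductive. A {\it compatible system} for $(G,H)$ is the
choice of a lattice for every simple $H$-module, in such a way that these lattices
correspond to each other under all twisted isomorphisms.
\end{definition}

\begin{prop}\label{prop:product}
Let $G=\prod_iG_i$ and $H^\circ=\prod_iH_i$, with $H_i\subset G_i$ reductive. If
each $(G_i,H_i)$ has a compatible system, then every $H$-module $M$ has a lattice.
\end{prop}

\begin{proof}
A simple $H^\circ$-module is a tensor product of simple $H_i$-modules. Give it the
tensor product of the inverse images of their lattices. The normalizer of $H^\circ$
is $\prod_iN_{G_i}(H_i)$. By Schur's lemma, a twisted isomorphism of simple
$H^\circ$-modules is a tensor product of twisted isomorphisms of the factors. We
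have thus defined a compatible system for $(G,H^\circ)$.

Let $M=\bigoplus_kM_k\otimes U_k$ be the isotypic decomposition under $H^\circ$, and
let $E_k$ be the lattice chosen for the simple module $M_k$. Then
$E=\bigoplus_kE_k\otimes U_k$ is a lattice for the $H^\circ$-module $M$. By
\ref{par:cover} we must check that it is stable under the group $\Pi$ attached to $H$.

An element of $\Pi$ lifts a covering transformation $gH^\circ\mapsto ghH^\circ$, with
$h\in H$. It acts on sections over the open $B$-orbit of $G/H^\circ$ by
$s\mapsto(g\mapsto h\,s(gh))$. Now $h$ maps $M_k\otimes U_k$ to some
$M_l\otimes U_l$ by $\phi\otimes\psi$, where $(h,\phi)$ is a twisted isomorphism and
$\psi$ is linear. So $E_k\otimes U_k$ is sent to $E_l\otimes U_l$.
\end{proof}

\section{The reductive spherical pairs}\label{sec:class}

\subsection{The classification}

We use the classification of Kr\"amer \cite{Kraemer}, Mikityuk \cite{Mikityuk} and
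Brion \cite{BrionClass} in the following form (see also
\cite[Section~10]{Timashev}). Let $G$ be semisimple and let $H$ be a reductive
spherical subgroup such that $\fh$ is its own normalizer. Then $(\fg,\fh)$ is a
direct sum of symmetric pairs, where $\fh=\fg$ is allowed, and of pairs from the
table below. An underlined summand is embedded diagonally in several factors of
$\fg$.

$$
\begin{array}{|r|l|l|l|}
\hline
&\fg&\fh&\\
\hline
1&\fsl_{2n+1}&\fsp_{2n}\oplus\CC&n\geq2\\
2&\fso_{10}&\fspin_7\oplus\CC&\\
3&\fsl_{n+1}\oplus\fsl_n&\underline{\fsl_n}\oplus\CC&n\geq2\\
4&\fsl_n\oplus\fsp_{2m}&\fgl_{n-2}\oplus\underline{\fsl_2}\oplus\fsp_{2m-2}&n\geq3,\ m\geq1\\
\hline
5&\fso_{n+1}\oplus\fso_n&\underline{\fso_n}&n\geq5\\
6&\fsp_{2n}\oplus\fsp_4&\fsp_{2n-4}\oplus\underline{\fsp_4}&n\geq3\\
7&\fsp_{2m}\oplus\fsp_{2n}&\fsp_{2m-2}\oplus\fsp_{2n-2}\oplus\underline{\fsl_2}&m,n\geq1\\
8&\fsp_{2l}\oplus\fsp_{2m}\oplus\fsp_{2n}&
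\fsp_{2l-2}\oplus\fsp_{2m-2}\oplus\fsp_{2n-2}\oplus\underline{\fsl_2}&l,m,n\geq1\\
9&\fsp_{2m}\oplus\fsp_4\oplus\fsp_{2n}&
\fsp_{2m-2}\oplus\underline{\fsl_2}\oplus\underline{\fsl_2}\oplus\fsp_{2n-2}&m,n\geq1\\
\hline
10&\fso_7&G_2&\\
11&\fso_8&G_2&\\
12&\fso_9&\fspin_7&\\
13&G_2&\fsl_3&\\
14&\fsp_{2n}&\fsp_{2n-2}\oplus\CC&n\geq2\\
15&\fso_{2n+1}&\fgl_n&n\geq2\\
\hline
\end{array}
$$

Until the final proof, $G$ is simply connected with center $Z$, the subgroup $H$ is
connected, $(\fg,\fh)$ is in the table, and $N=N_G(H)$.

\begin{lemma}\label{lem:first}
In Cases 1 to 4, $N$ lies in a proper parabolic subgroup of $G$.
\end{lemma}

\begin{proof}
Consider the standard module of the first factor of $\fg$. In Cases 1 and 3, $N$
preserves its unique $\fh$-stable line. In Case~4, $N$ normalizes the underlined
$\fsl_2$, which is the only simple ideal projecting non-trivially to both factors.
So $N$ preserves the plane of $\CC^n$ on which this ideal acts non-trivially.

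In Case~2, $N$ preserves the decomposition $\CC^8\oplus\CC^2$. The algebra
$\fspin_7$ has no outer automorphism and is irreducible on $\CC^8$. Hence $N$ acts
on $\CC^8$ through $\pm\Spin_7\subset\SO_8$. It then acts on $\CC^2$ through
$\SO_2$, and preserves an isotropic line.
\end{proof}

\begin{lemma}\label{lem:second}
In Cases 5 to 9, $(G,H)$ has a compatible system.
\end{lemma}

\begin{proof}
The table shows that $H$ is a direct product of simply connected simple groups
$H_k$. It also shows that, for each $k$, there is a simple factor $G_k$ of $G$ with
two properties. The image $K_k$ of $H$ in $G_k$ is a symmetric subgroup or $G_k$
itself, and the projection $H\to H_k$ factors through $K_k$. Fix these factors.

A simple $H$-module is a tensor product of simple $H_k$-modules $M_k$. View $M_k$ as
a $K_k$-module, take its lattice from Proposition~\ref{prop:canonical}, and pull it
back by Lemma~\ref{lem:pull}(a). We choose the tensor product of these lattices.

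The groups $H_k$ are distinguished from one another by the sets of factors of $G$
to which they project non-trivially. So $N$ normalizes each $H_k$, and its image in
$G_k$ normalizes $K_k$. A twisted isomorphism is therefore a tensor product of
twisted isomorphisms for the pairs $(G_k,K_k)$. These respect the lattices by
Proposition~\ref{prop:canonical}.
\end{proof}

\subsection{The six remaining cases}

\para\label{par:six}
In Cases 10 to 12 we have $N=HZ$. Indeed, $H$ has no outer automorphism, and
Schur's lemma in the standard module shows that its centralizer lies in $HZ$. In
Cases 13 to 15, $H$ contains a maximal torus of $G$.

In all six cases, $G/HZ$ has a wonderful embedding $X$. In Case~13 it is the smooth
quadric of dimension six. For the other cases we use Knop's theorem \cite{Knop}: a
spherical subgroup $H'$ has a wonderful embedding if $N_G(H')/H'$ acts faithfully on
the set of colors. This applies at once to Cases 10 to 12. In Cases 14 and 15, $H$ is
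the intersection of two opposite maximal parabolic subgroups $Q^\pm$, and $G/H$ is
open in $G/Q^+\times G/Q^-$. The group $N/H$ has order two, and it exchanges the
inverse images of the Schubert divisors of the two factors.

\para\label{par:brion}
We recall Brion's theorem. Let $X$ be a smooth complete $G$-variety and let $Y$ be
an irreducible closed $B$-stable subvariety with $GY=X$. One says that $Y$ is
{\it multiplicity-free} if $Y=X$, or if the following two conditions hold.
\begin{itemize}
\item $Y$ contains no $G$-orbit.
\item For every minimal parabolic subgroup $P\supsetneq B$ with $PY\neq Y$, the map
$P\times^BY\to PY$ is birational and $PY$ is multiplicity-free.
\end{itemize}
Let $\pi:G\times^BY\to X$ and $f:G\times^BY\to G/B$ be the natural maps. The theorem
\cite[Section~2.3]{Brion} is the following. {\it If $Y$ is multiplicity-free and
$\cN$ is a globally generated homogeneous line bundle on $G/B$, then $\pi_*f^*\cN$ is
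locally free and is generated by $H^0(G/B,\cN)$. Its fiber at $x$ is
$H^0(\pi^{-1}(x),f^*\cN)$.}

The next lemma follows from the usual study of the action on $P/B$, as in
\cite{BrionOrbits}.

\begin{lemma}\label{lem:free}
In Cases 10 to 15, the closure in $X$ of every $B$-orbit of $G/HZ$ is
multiplicity-free.
\end{lemma}

\begin{proof}
We take all stabilizers in the adjoint group $G/Z$. By \cite{Kraemer}, the group of
weights of $B$ in $\CC(G/H)$ is generated by the following elements, in Bourbaki's
numbering.
$$
\begin{array}{c|c|c|c|c|c}
10&11&12&13&14&15\\
\hline
\omega_3&\omega_1,\omega_3,\omega_4&\omega_1,\omega_4&\omega_1&
2\omega_1,\omega_2&\omega_1,\dots,\omega_{n-1},2\omega_n
\end{array}
$$
Its intersection $\Lambda$ with the root lattice is the weight group of $G/HZ$. It is
saturated in the root lattice. In Cases 10 to 13 this holds because the generators
are fundamental weights. In Case~14, $\Lambda$ is the intersection of the root
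lattice with a plane. In Case~15 it is the whole root lattice.

Let $x$ be a point of the open $B$-orbit. The image of $B_x$ in $B/B^u$ is the common
kernel of $\Lambda$, so it is connected. The unipotent group $B_x\cap B^u$ is
connected too. Hence $B_x$ is connected.

We now show, by descending induction on $\dim By$, that $B_y$ is connected for all
$y\in G/HZ$. Suppose that $Y=\overline{By}$ is not $X$. There are minimal parabolic
subgroups $P$ with $PY\neq Y$; let $P$ be any of them. The $B$-orbits in $Py$
correspond to the $P_y$-orbits in $P/B\cong\PP^1$, with conjugate stabilizers. The
open $P_y$-orbit is connected, and by induction its stabilizer is connected. So
$P_y$ is connected. The $P_y$-orbit of the base point of $P/B$ is finite, hence it
is a point. Thus $B_y=P_y$ is connected, which completes the induction.

The same equality shows that $P\times^BY\to PY$, whose degree is $[P_y:B_y]$, is
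birational. Finally, $Y$ lies in the closure of a color, so it contains no
$G$-orbit.
\end{proof}

\begin{lemma}\label{lem:third}
In Cases 10 to 15, $(G,H)$ has a compatible system.
\end{lemma}

\begin{proof}
Let $B_H$ be a Borel subgroup of $H$. We claim that every dominant weight $\mu$ of
$B_H$ is the restriction of a dominant weight of some Borel subgroup
$B'\supset B_H$ of $G$.

If $H$ has maximal rank, choose a regular weight $\mu_0$ of $G$ which is dominant for
$H$. Then take for $B'$ the Borel subgroup whose chamber contains
$\mu+\varepsilon\mu_0$ for small $\varepsilon>0$. For the chain
$G_2\subset\Spin_7\subset\Spin_8$, which comes from diagram automorphisms, there are
nested Borel subgroups such that each fundamental weight of a smaller group is the
restriction of a fundamental weight of a larger one. This gives Cases 10 and 11.
Case~12 follows by combining the two arguments along
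$\Spin_7\subset\Spin_8\subset\Spin_9$. The claim is proved.

Let $M$ be a simple $H$-module. By the claim and the Borel--Weil theorem, there are
$B'\supset B_H$ and a globally generated line bundle $\cN$ on $G/B'$ with
$M\cong H^0(H/B_H,\cN)$. This also makes $M$ an $HZ$-module. Let $x_0$ be the base
point of $G/HZ$. The orbit $B'x_0$ is closed in $G/HZ$; let $Y$ be its closure in
$X$. Then $\pi^{-1}(x_0)=H/B_H$. By Lemma~\ref{lem:free} and \ref{par:brion}, applied
to $B'$, the bundle $\cL(M)$ has an extension to $X$ generated by the simple
$G$-module $V=H^0(G/B',\cN)$. By Lemma~\ref{lem:wonderful}, the $R$-span of $V$ in
$\cS(M)$ is a lattice for the $HZ$-module $M$. Make one such choice in each
isomorphism class of simple $H$-modules.

It remains to check compatibility. In Cases 10 to 12 we have $N=HZ$, so twisted
isomorphisms preserve isomorphism classes. Up to a scalar, they act on sections as
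the covering transformations of $G/H\to G/HZ$. These preserve the lattice, because it
is a lattice for $HZ$.

In Cases 13 to 15, the extremal weights of $M$ are extremal weights of $V$. So $V$ is
determined by $M$. Moreover, $\Hom_H(V,M)$ is a line, since extremal weights have
multiplicity one. Thus $V$ occurs only once in $H^0(G/H,\cL(M))$. If $M'$ is related
to $M$ by a twisted isomorphism, their extremal weights are conjugate under the Weyl
group of $G$, so they have the same $V$. The induced map on sections is
$G$-equivariant. It therefore matches the two copies of $V$, and hence the two
lattices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spherical}]
By Propositions~\ref{prop:simple} and~\ref{prop:extend}, it suffices to show that
every simple $H$-module has a lattice. We use induction on $\dim G$, the case of the
trivial group being clear. By Proposition~\ref{prop:reduce}, we may assume that $G$
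is semisimple and that $H$ lies in no proper parabolic subgroup. Passing to a finite
cover, we may also assume that $G$ is simply connected.

By Lemma~\ref{lem:normalizer} and the classification, $G=\prod_iG_i$ and
$H^\circ=\prod_iH_i$, where each pair $(\fg_i,\fh_i)$ is symmetric or belongs to the
table. Since $H\subset\prod_iN_{G_i}(H_i)$, Lemma~\ref{lem:first} excludes Cases 1
to~4. Each pair $(G_i,H_i)$ then has a compatible system, by
Proposition~\ref{prop:canonical}, Lemma~\ref{lem:second} or Lemma~\ref{lem:third}.
Proposition~\ref{prop:product} provides the required lattice.
\end{proof}

\end{document}
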